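\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Hardy's principle on negatively curved manifolds]{A short proof of Hardy's uncertainty principle for Schr\"odinger evolutions on negatively curved manifolds}
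\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Song and Zhou proved that a solution of the Schr\"odinger equation on hyperbolic space, with a bounded time-independent potential, vanishes if $e^{\gamma\rho^2}u\in L^2$ at times $0$ and $1$ for some $\gamma>\frac12$. We give a short proof which works for every $\gamma>\frac14$, the optimal constant. We apply Heisenberg's inequality to $e^{\lambda s}u$, where $s$ is a Busemann function, and average in $\lambda$. No Carleman estimate, persistence of Gaussian decay, mollification of weights or iteration is needed. Their theorems on the heat equation and on asymptotically hyperbolic metrics also follow, under weaker decay hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the decay at two different times of solutions of
\begin{equation}\label{eq1}
\begin{cases}
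i\partial_tu+\Delta u-V(x)u=0,&(x,t)\in M\times[0,1],\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Throughout, $(M,g)$ is a Cartan--Hadamard manifold of dimension $n\ge2$ with Laplacian $\Delta$, the function $\rho$ is the distance to an origin $\mathbf 0$, and $V\in L^\infty(M)$ may be complex-valued. Equations are understood in the sense of distributions.

The subject begins with a theorem on the Fourier transform $\hat f(\xi)=\int e^{-ix\xi}f(x)\,\dd x$.

\begin{theorem}[Hardy \cite{Hardy}]
If $f=O(e^{-\alpha x^2})$ and $\hat f=O(e^{-\beta\xi^2})$ with $\alpha,\beta>0$ and $\alpha\beta>\frac14$, then $f=0$.
\end{theorem}

This is equivalent to a uniqueness theorem for the free Schr\"odinger equation. Escauriaza, Kenig, Ponce and Vega extended the latter to equations with potentials. The following is a special case of their result.

\begin{theorem}[\cite{EKPV-JEMS,EKPV-Duke}]\label{EKPV}
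Let $M=\R^n$, let $V$ be real, and let $u\in C([0,1],L^2)$ solve \eqref{eq1}. If $e^{\gamma|x|^2}u(0)$ and $e^{\gamma|x|^2}u(1)$ lie in $L^2$ for some $\gamma>\frac14$, then $u\equiv0$.
\end{theorem}

The range $\gamma>\frac12$ was obtained in \cite{EKPV-JEMS} from logarithmic convexity with Gaussian weights and a Carleman estimate. The constant $\frac14$ was reached in \cite{EKPV-Duke} by an infinite iteration. See \cite{FBV} for a survey.

On noncompact symmetric spaces, the case $V=0$ was treated with harmonic analysis by Chanillo \cite{Chanillo} and by Pasquale and Sundari \cite{PS}. Miao, Song and Zhou \cite{MSZ} allowed bounded potentials on $\Hn$, for $\gamma>\frac12$. They carry the scheme of \cite{EKPV-JEMS} over to curved space, using a mollifier built from the exponential map and a Carleman weight whose centre moves along a geodesic. We know of no other proof of their theorem. Our aim is to give a simpler one.

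\subsection{Main results}

\begin{theorem}\label{thm1}
Let $M=\Hn$ and let $u\in C([0,1],L^2)$ solve \eqref{eq1}. If
\begin{equation}\label{decay}
e^{\gamma\rho^2}u(0)\in L^2\quad\text{and}\quad e^{\gamma\rho^2}u(1)\in L^2
\end{equation}
for some $\gamma>\frac14$, then $u\equiv0$.
\end{theorem}

This contains \cite[Theorem 1.4]{MSZ}. The next statement contains \cite[Theorem 1.5]{MSZ}, which also assumes $\gamma>\frac12$.

\begin{theorem}\label{thm2}
Let $u\in C([0,1],L^2(\Hn))$ solve $\partial_tu=\Delta u+V(x)u$. If \eqref{decay} holds for some $\gamma>\frac38$, then $u\equiv0$.
\end{theorem}

Finally we consider the perturbed metrics of \cite{MSZ}. Only one derivative of the perturbation is controlled below, and it is the radial one.

\begin{assumption}\label{assum}
In geodesic polar coordinates, $g=\dd\rho^2+\sinh^2\!\rho\,(h+\Lambda(\rho,\theta))$, where $h$ is the round metric on $\mathbb S^{n-1}$. For some $m>0$ and all large $\rho$,
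\[
|\partial_\rho^j\Lambda|_h\le C\rho^{-m-j},\qquad j=0,1.
\]
\end{assumption}

\begin{theorem}\label{thm3}
Theorem \ref{thm1} remains true on every Cartan--Hadamard manifold satisfying Assumption \ref{assum}.
\end{theorem}

This contains \cite[Theorem 1.6]{MSZ}, where the weight is $e^{\sigma\rho^2\log\rho}$ with $\sigma>0$.

\begin{remark}
The constant $\frac14$ cannot be lowered, for any $n$ or $V$; see Remark \ref{sharp}. We do not treat $\gamma=\frac14$ or time-dependent potentials, and we do not claim that $\frac38$ is optimal.
\end{remark}

\subsection{Motivations and outline of the proofs}
The argument has three steps.
\begin{enumerate}
\item \emph{Linear weights.} Let $s$ be a Busemann function, let $v$ be the solution smoothed by the heat flow for a short time, and put $\psi(\lambda,t)=\log\|e^{\lambda s}v(t)\|_{L^2}$. A basic energy estimate shows that $\psi$ is smooth and $O(\lambda^2)$. No other a priori information is needed.
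\item \emph{Heisenberg's inequality.} The derivative $\psi_{\lambda\lambda}$ is twice the variance of the position $s$ in the state $e^{\lambda s}v$. Since $s$ is convex, $\psi_{tt}$ essentially dominates a multiple of the variance of the conjugate momentum. The two variances cannot both be small, and expanding one square turns this into a linear differential inequality for $\psi$.
\item \emph{Averaging.} Integration against $\lambda^{-3}\dd\lambda$ leaves an ordinary differential inequality in $t$. One more integration gives $\gamma\le\frac14$.
\end{enumerate}
This proves Theorem \ref{thm1} in Sections \ref{sec2}--\ref{sec4}. With $s=x_1$, the same proof gives Theorem \ref{EKPV}. Section \ref{sec5} is needed only for Theorem \ref{thm3}.

Several ingredients are borrowed, although we include their proofs. Linear exponential weights were used in this subject in \cite{KPV,EKPV-MRL}. The smoothing by the heat flow and the identity \eqref{Nt} come from \cite{EKPV-JEMS}, and the identity goes back to Agmon and Nirenberg \cite{AN}. The estimate \eqref{davies} is the Davies--Gaffney bound \cite{Davies} in complex time. Step (2) is the Robertson--Schr\"odinger form of Heisenberg's inequality. The left side of \eqref{ode}, without $E$, is the polarization of $2GG''-G'^2$, and $2GG''-G'^2=4$ is the limit equation of the iteration in \cite{EKPV-Duke}, written for the reciprocal of four times the decay rate. What we have not found in earlier work is the use of $\psi_{\lambda\lambda}$ as a variance, followed by the average in $\lambda$.

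\section{Preliminaries}\label{sec2}

We write $(f,\xi)=\int_Mf\bar\xi$ and $\|f\|^2=(f,f)$. Since $M$ is complete, $\Delta$ is self-adjoint on $\cD=\{f\in L^2:\Delta f\in L^2\}\subset H^1$, and $C_c^\infty$ is dense in $H^1$ and in $\cD$ with the graph norm \cite{Strichartz}.

Let $\cL=-\Delta+V$. By bounded perturbation theory \cite[Chapter IX]{Kato}, the semigroup $e^{-\zeta\cL}$ is strongly continuous for $\re\zeta\ge0$. For $\re\zeta>0$ it is holomorphic and maps into $\cD$. By Duhamel's formula, the solutions in our theorems are
\[
u(t)=e^{-zt\cL}u_0,
\]
with $z=i$ for the Schr\"odinger equation, and with $z=1$ for the heat equation after changing the sign of $V$. Each $e^{-\zeta\cL}$ with $\re\zeta>0$ is injective. Indeed, if $e^{-\zeta\cL}w$ vanishes at one point, then it vanishes to the right of that point, hence identically, and so $w=0$.

\subsection{Hyperbolic geometry}
Call a smooth function $s:M\to\R$ \emph{admissible} if
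\[
s\le\rho,\qquad|\nabla s|\le1,\qquad\Delta s\in L^\infty.
\]
On $\Hn$ we always use the Busemann function $s=-\log y$ of the half-space model $g=y^{-2}(|\dd x|^2+\dd y^2)$, with $\mathbf 0=(0,1)$. Since $g=\dd s^2+e^{2s}|\dd x|^2$, it is admissible and
\begin{equation}\label{busemann}
|\nabla s|=1,\qquad\Hess s=g-\dd s^2\ge0,\qquad\Delta s=n-1.
\end{equation}
For admissible $s$ and $\lambda>0$ we have
\[
e^{\lambda s}\Delta e^{-\lambda s}=B-\lambda P,\qquad B=\Delta+\lambda^2|\nabla s|^2,\qquad P=2\nabla s\cdot\nabla+\Delta s.
\]
The operator $B$ is symmetric on $\cD$, and $P$ is skew-symmetric on $H^1$. Their commutator is represented by the form $Q(f)=-2\re(Bf,Pf)$, which is continuous on $\cD$.

\begin{lemma}\label{commutator}
For $f\in C_c^\infty(M)$,
\begin{equation}\label{Q}
Q(f)=4\int\Hess s(\nabla f,\nabla\bar f)+4\lambda^2\int\Hess s(\nabla s,\nabla s)|f|^2-\int\Delta s\,\Delta|f|^2.
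\end{equation}
In particular, on $\Hn$ we have $Q(f)\ge0$ for all $f\in\cD$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
-4\re(\Delta f,\nabla s\cdot\nabla f)=4\int\Hess s(\nabla f,\nabla\bar f)-2\int\Delta s\,|\nabla f|^2.
\]
Adding $-2\re(\Delta f,(\Delta s)f)$ produces the first and third terms of \eqref{Q}. The second term is $-2\lambda^2\re(|\nabla s|^2f,Pf)$, because $\re(\bar fPf)=\operatorname{div}(|f|^2\nabla s)$. The last assertion follows from \eqref{busemann} and density.
\end{proof}

\subsection{Regularity estimate}

\begin{lemma}\label{regularity}
Let $s$ be admissible, and suppose that $e^{\lambda s}w\in L^2$ for all $\lambda\ge0$. For $\lambda>0$ and $\re\zeta>0$,
\begin{equation}\label{davies}
\|e^{\lambda s}e^{-\zeta\cL}w\|\le\exp\Big(\frac{\lambda^2|\zeta|^2}{\re\zeta}+|\zeta|\|V\|_\infty\Big)\|e^{\lambda s}w\|.
\end{equation}
Moreover, $F=e^{\lambda s}e^{-\zeta\cL}w$ is a holomorphic $\cD$-valued function on $\{\re\lambda>0,\ \re\zeta>0\}$.
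\end{lemma}

\begin{proof}
Let $\varphi=\lambda\min(s,k)$, so that $e^\varphi$ is bounded and Lipschitz. For $U\in\cD$ put $a=\|e^\varphi\nabla U\|$ and $b=\|e^\varphi U\|$. Green's formula gives
\begin{equation}\label{green}
|(\Delta U,e^{2\varphi}U)+a^2|\le2\lambda ab.
\end{equation}
For $U=e^{-r\zeta\cL}w$ with $0<r\le1$, it follows that
\[
\tfrac12\partial_r(b^2)\le-a^2\re\zeta+2\lambda|\zeta|ab+|\zeta|\|V\|_\infty b^2\le\Big(\frac{\lambda^2|\zeta|^2}{\re\zeta}+|\zeta|\|V\|_\infty\Big)b^2.
\]
Integrating in $r$ and letting $k\to\infty$ proves \eqref{davies}.

Thus $F$ is locally bounded in $L^2$. It is holomorphic when paired with test functions, so it is holomorphic in $L^2$. Let $U=e^{-\zeta\cL}w$. Then $e^{\lambda s}\Delta U=\partial_\zeta F+VF$ is locally bounded in $L^2$. So is $e^{\lambda s}\nabla U$, since \eqref{green} implies $a^2\le2b\|e^\varphi\Delta U\|+4\lambda^2b^2$. By the Leibniz rule $\Delta F$ is locally bounded in $L^2$, and therefore it too is holomorphic.
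\end{proof}

\begin{remark}\label{sharp}
The proof of \eqref{davies} uses only that $s$ is $1$-Lipschitz, so it applies to $s=\rho$. Take $w\ne0$ supported in $\{\rho\le1\}$ and $u(t)=e^{-(\frac12+i(t-\frac12))\cL}w$. For $j=0,1$ and $r>1$, the choice $\lambda=(r-1)/2$ gives $\|u(j)\|_{L^2(\rho>r)}\le Ce^{-(r-1)^2/4}$. So this nonzero solution of \eqref{eq1} satisfies \eqref{decay} for every $\gamma<\frac14$.
\end{remark}

\section{Virial analysis}\label{sec3}

From now on, suppose that $u_0\neq0$ and that \eqref{decay} holds. Fix an admissible $s$ and $\eps>0$, and set
\[
v(t)=e^{-\eps\cL}u(t)=e^{-(\eps+zt)\cL}u_0,\qquad\psi(\lambda,t)=\log\|e^{\lambda s}v(t)\|,\qquad f=e^{\lambda s-\psi}v.
\]
Since $v(t)\ne0$, Lemma \ref{regularity} shows that $\psi$ is smooth for $\lambda>0$ and $0\le t\le1$. It also shows that $f$ is smooth with values in $\cD$. We have $\|f\|=1$ and
\begin{equation}\label{ft}
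f_t=(\cS+\cA-zV-\psi_t)f,\qquad
(\cS,\cA)=\begin{cases}(-i\lambda P,\ iB),&z=i,\\(B,\ -\lambda P),&z=1.\end{cases}
\end{equation}
In both cases $\cS$ is symmetric, $\cA$ is skew-symmetric, and $2\re(\cS f,\cA f)=\lambda Q$, where $Q=Q(f)$. Define
\[
N=(\cS f,f),\qquad X=(\cS-N)f,\qquad Y=f_\lambda=(s-\psi_\lambda)f,\qquad\omega=\int|\nabla s|^2|f|^2.
\]
On $\Hn$ we have $\omega=1$ and $Q\ge0$. These two facts are all that we shall use about its geometry.

Constants $C$ and $O(1)$ are independent of $\lambda\ge1$, of $t\in[0,1]$, and of the parameter $R$ introduced below. They are locally uniform in $\eps>0$.

\begin{lemma}\label{virial}
We have
\begin{gather}
\psi_{\lambda\lambda}=2\|Y\|^2,\qquad|\psi_t-N|\le\|V\|_\infty,\label{first}\\
N_t=2\|X\|^2+\lambda Q-2\re(X,zVf),\label{Nt}\\
2(X,Y)=N_\lambda-N/\lambda+2i\lambda\omega\quad\text{if }z=i,\qquad
2\re(X,Y)=N_\lambda-2\lambda\omega\quad\text{if }z=1.\label{XY}
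\end{gather}
\end{lemma}

\begin{proof}
Since $\|f\|=1$, we have $\re(f_\lambda,f)=\re(f_t,f)=0$. The first equality gives $\psi_\lambda=(sf,f)$. Hence $Y\perp f$ and $\psi_{\lambda\lambda}=2\re(sf,Y)=2\|Y\|^2$. The second gives $\psi_t=N-\re(zVf,f)$.

Next, $N_t=2\re(\cS f,f_t)=2\re(X,f_t)$. Inserting \eqref{ft} and using $X\perp f$ and $\re(f,\cA f)=0$, we get \eqref{Nt}.

In the same way $N_\lambda=2\re(X,Y)+((\partial_\lambda\cS)f,f)$. The last term equals $N/\lambda$ if $z=i$, and $2\lambda\omega$ if $z=1$. Finally, $sf\in\cD$ and $P(sf)-sPf=2|\nabla s|^2f$, so $\re(Pf,sf)=-\omega$. For $z=i$ this is Heisenberg's relation $\im(X,Y)=\im(\cS f,sf)=\lambda\omega$.
\end{proof}

\begin{lemma}\label{size}
For $\lambda\ge1$ we have $-C\lambda\le\psi\le C\lambda^2$ and $|\psi_\lambda|\le C\lambda$. Moreover,
\begin{equation}\label{ends}
\psi(\lambda,j)\le\Big(\frac1{4\gamma}+\eps\Big)\lambda^2+C,\qquad j=0,1.
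\end{equation}
\end{lemma}

\begin{proof}
We use $\lambda s\le\gamma\rho^2+\lambda^2/(4\gamma)$. The bound \eqref{davies} with $w=u_0$ and $\zeta=\eps+zt$ gives $\psi\le C\lambda^2$. With $w=u(j)$ and $\zeta=\eps$ it gives \eqref{ends}. Since $\psi$ is convex in $\lambda$, we have $\psi_\lambda\ge\psi_\lambda(1,t)\ge-C$, whence $\psi\ge-C\lambda$. Also $\lambda\psi_\lambda\le\psi(2\lambda,t)-\psi(\lambda,t)\le C\lambda^2$.
\end{proof}

\begin{proposition}\label{key}
For all $\lambda\ge1$ and $\kappa\in\C$,
\begin{equation}\label{square}
N_t-4\lambda\re\big(\bar\kappa\,(X,Y)\big)+|\kappa|^2\lambda^2\psi_{\lambda\lambda}\ge\lambda Q-C(1+|\kappa|)\,\lambda\,(1+\psi_{\lambda\lambda}).
\end{equation}
\end{proposition}

\begin{proof}
Expand $2\|X-\kappa\lambda Y-\frac z2Vf\|^2\ge0$ and use \eqref{first} and \eqref{Nt}. The terms left over are $\frac12\|Vf\|^2$ and $2\lambda\re(zVf,\kappa Y)$, and $2\|Y\|\le1+\psi_{\lambda\lambda}$.
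\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec4}

Put $\phi(\lambda,t)=\psi(\lambda,0)+\int_0^tN(\lambda,t')\,\dd t'$. Then $\phi_t=N$, and $\phi=\psi+O(1)$ by \eqref{first}. For $R>1$ let
\[
G(t)=\int_1^R\phi(\lambda,t)\,\frac{\dd\lambda}{\lambda^3},\qquad E(t)=\frac{\phi(R,t)}{R^2}-\phi(1,t).
\]
By Lemma \ref{size},
\begin{equation}\label{Gends}
E=O(1),\qquad G(j)\le\Big(\frac1{4\gamma}+\eps\Big)\log R+C\quad(j=0,1).
\end{equation}
Integration by parts in $\lambda$ gives
\begin{equation}\label{averages}
\int_1^R\frac{N_\lambda}{\lambda^2}\,\dd\lambda=2G'+E',\qquad
\int_1^R\frac{\psi_{\lambda\lambda}}{\lambda}\,\dd\lambda=2G+O(1),\qquad
\int_1^R\frac{1+\psi_{\lambda\lambda}}{\lambda^2}\,\dd\lambda=O(1).
\end{equation}
In the second formula the boundary term is $[\psi_\lambda/\lambda+\psi/\lambda^2]_1^R=O(1)$. The third follows from $|\psi_\lambda|\le C\lambda$.

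\subsection{Proof of Theorem \ref{thm1}}
Here $z=i$. Let
\[
q=t^2+(1-t)^2,\qquad\chi=t(1-t),\qquad\kappa=\frac{q'/2+i}{q},\qquad\text{so that}\quad|\kappa|^2=\frac2q.
\]
By \eqref{XY}, the inequality \eqref{square} multiplied by $q$ reads
\[
qN_t-q'(\lambda N_\lambda-N)+2\lambda^2\psi_{\lambda\lambda}\ge4\lambda^2\omega+q\lambda Q-C\lambda(1+\psi_{\lambda\lambda}).
\]
Integrating against $\lambda^{-3}\dd\lambda$ and using \eqref{averages}, we obtain
\begin{equation}\label{ode}
qG''-q'G'+4G-q'E'\ge\int_1^R\Big(4\omega+\frac{qQ}\lambda\Big)\frac{\dd\lambda}\lambda-C.
\end{equation}
Since $\chi''=-2$ and $2q+q'\chi'=4\chi$, every smooth $G$ satisfies
\[
\int_0^1\frac\chi{q^2}\,(qG''-q'G'+4G)\,\dd t=\Big[\frac{\chi G'-\chi'G}{q}\Big]_0^1=G(0)+G(1).
\]
In particular $\int_0^1\chi q^{-2}\dd t=\frac12$. Now integrate \eqref{ode} against $\chi q^{-2}\dd t$. The term with $E'$ is $O(1)$ after an integration by parts. By \eqref{Gends},
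\begin{equation}\label{final}
2\Big(\frac1{4\gamma}+\eps\Big)\log R+C\ge\int_0^1\frac\chi{q^2}\int_1^R\Big(4\omega+\frac{qQ}\lambda\Big)\frac{\dd\lambda}\lambda\,\dd t.
\end{equation}
This holds for any admissible $s$. On $\Hn$ we have $\omega=1$ and $Q\ge0$, so the right side is at least $2\log R$. Letting $R\to\infty$ and then $\eps\to0$ gives $\gamma\le\frac14$. Hence $\gamma>\frac14$ forces $u_0=0$. \qed

\subsection{Proof of Theorem \ref{thm2}}
Here $z=1$, and again $\omega=1$ and $Q\ge0$. Take $\kappa=-1/t$ in \eqref{square} and multiply by $t^2$:
\[
t^2N_t+2t\lambda N_\lambda+\lambda^2\psi_{\lambda\lambda}\ge4t\lambda^2-C\lambda(1+\psi_{\lambda\lambda}).
\]
Integration against $\lambda^{-3}\dd\lambda$ gives $(t^2G)''+2tE'\ge4t\log R-C$. Integration against $(1-t)\,\dd t$ then gives $G(1)\ge\frac23\log R-C$. By \eqref{Gends}, $\frac1{4\gamma}+\eps\ge\frac23$ for every $\eps>0$, so $\gamma\le\frac38$. \qed

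\section{Proof of Theorem \ref{thm3} for asymptotically hyperbolic metrics}\label{sec5}

We apply \eqref{final} to a smoothed distance function. As is usual in Morawetz estimates, we give it a little extra convexity to absorb the perturbation. Suppose that $u_0\ne0$ and $\gamma>\frac14$. Fix $\eps_0>0$ with $\frac1{4\gamma}+2\eps_0<1$, and let $\eps$ range over $[\eps_0,2\eps_0]$. The functions $v$ then form a compact subset of $L^2\setminus\{0\}$. So for every sufficiently small $\delta\in(0,\frac13)$,
\begin{equation}\label{mass}
\inf_{\eps,t}\|v\|_{L^2(\rho>2\delta)}>0.
\end{equation}
Fix such a $\delta$. Constants $C$ may depend on $\delta$, while $C_0$ and $C_1$ will not.

\smallskip
\emph{Step 1: the weight.} On $M\setminus\{\mathbf 0\}$ the function $\rho$ is smooth and convex, and $\Hess\rho=\frac12\partial_\rho g$. By Assumption \ref{assum} there is $K$ such that, for large $\rho$,
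\[
\Hess\rho\ge\tfrac12(g-\dd\rho^2),\qquad\Delta\rho=(n-1)\coth\rho+\eta,\qquad|\eta|\le K\rho^{-1-m}.
\]
Let $\vartheta(\rho)$ be a smooth cutoff with values in $[0,1]$, equal to $0$ for $\rho\le\rho_0$ and to $1$ for $\rho\ge2\rho_0$. Put $W=K\vartheta\rho^{-1-m}$. Take $\rho_0\ge1$ so large that the bounds above hold for $\rho\ge\rho_0$, and that $W\le\delta$ and $\int_0^\infty W\,\dd\rho\le\delta$. Define $s=\sigma(\rho)$ by
\[
\sigma(0)=\sigma'(0)=0,\qquad\sigma''=b+W,\qquad\text{where }0\le b\in C_c^\infty((0,\delta)),\quad\int b=1-\delta.
\]
Then $s$ is admissible, $\sigma'\ge1-\delta$ for $\rho\ge\delta$, and
\[
\Hess s=\sigma''\dd\rho^2+\sigma'\Hess\rho\ge Wg.
\]
By \eqref{mass}, $\|f\|_{L^2(\rho\le\delta)}\le Ce^{-\lambda\delta(1-\delta)}$. Therefore
\begin{equation}\label{omega}
\omega\ge1-2\delta-C/\lambda.
\end{equation}

\smallskip
\emph{Step 2: the commutator.} For $f\in\cD$ with $\|f\|=1$, put $\beta=(Bf,f)$ and $Z=(B-\beta)f$. We claim that
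\begin{equation}\label{Qlower}
Q(f)\ge-4\delta\|Z\|-C.
\end{equation}
By density we may assume that $f\in C_c^\infty$. Let $J=\int W(|\nabla f|^2+\lambda^2|\nabla s|^2|f|^2)$. The function $\Delta s-\vartheta\sigma'\eta$ is smooth and equals $W+(n-1)\sigma'\coth\rho$ for $\rho\ge2\rho_0$, so its Laplacian is bounded. Since $|\vartheta\sigma'\eta|\le W$, the identity \eqref{Q} gives
\[
Q(f)\ge4J-\int W\big|\Delta|f|^2\big|-C.
\]
On the other hand,
\[
\tfrac12\Delta|f|^2-\beta|f|^2=|\nabla f|^2-\lambda^2|\nabla s|^2|f|^2+\re(\bar fZ),
\]
and so $\int W\big|\tfrac12\Delta|f|^2-\beta|f|^2\big|\le J+\delta\|Z\|$. As $\int W\Delta|f|^2=\int(\Delta W)|f|^2=O(1)$, we deduce first that $|\beta|\int W|f|^2\le J+\delta\|Z\|+C$, and then that
\[
\int W\big|\Delta|f|^2\big|\le4J+4\delta\|Z\|+C.
\]
This proves \eqref{Qlower}.

\smallskip
\emph{Step 3: averaging in $\eps$.} We return to $f=e^{\lambda s-\psi}v$. Since $\partial_\eps v=-\cL v$, the computations \eqref{first} and \eqref{Nt} with $z=1$ apply in the variable $\eps$. Together with \eqref{Qlower}, they give $\psi_\eps=\beta+O(1)$ and
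\[
\beta_\eps=2\|Z\|^2+\lambda Q-2\re(Z,Vf)\ge\|Z\|^2-\lambda^2-C\lambda.
\]
By Lemma \ref{size} and its proof, $-C\lambda\le\psi\le C_0\lambda^2+C$ with $C_0=\frac1{4\gamma}+2\eps_0+\frac1{\eps_0}$. Fix $0\le p\in C_c^\infty((\eps_0,2\eps_0))$ with $\int p=1$, independently of $\delta$. Two integrations by parts give
\[
\int p\,\|Z\|^2\,\dd\eps\le\int p''\psi\,\dd\eps+\lambda^2+C\lambda\le C_1^2\lambda^2+C\lambda.
\]
By \eqref{omega}, \eqref{Qlower}, the Cauchy--Schwarz inequality and $0<q\le1$,
\[
\int p\,\Big(4\omega+\frac{qQ}\lambda\Big)\dd\eps\ge4-(8+4C_1)\delta-C\lambda^{-1/2}.
\]
Integrate \eqref{final} against $p\,\dd\eps$, divide by $2\log R$, and let $R\to\infty$. We obtain
\[
\frac1{4\gamma}+2\eps_0\ge1-(2+C_1)\delta.
\]
For small $\delta$ this contradicts the choice of $\eps_0$. \qed

\end{document}
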